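\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\kk}{{\bf k}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Witt}{\op{Witt}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}

\title{Witt orientations and motivic Donaldson-Thomas invariants in the full Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The integration map and its coefficients}

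Let $\kk$ be a field of characteristic zero. Let $\CC$ be an ind-constructible $3d$ Calabi-Yau category over $\kk$ with a class map to a lattice $\Gamma$, in the sense of Kontsevich and Soibelman \cite{KS}. Every object $E$ has a minimal potential $W_E$, which is a formal series on $\Ext^1(E,E)$. If a non-degenerate quadratic form $Q_E$ is chosen for each object, one can form the motivic weight
\begin{equation}\label{weight}
w(E)=\LL^{\frac12 (E,E)_{\le 1}}\,\phi(W_E)\,I(Q_E),\qquad I(Q)=\LL^{-\frac12\op{rk}Q}\phi(Q).
\end{equation}
Here $1-\phi(f)$ is the motivic Milnor fiber of $f$, and $(E,F)_{\le n}=\sum_{i\le n}(-1)^i\dim\Ext^i(E,F)$. Integrals of $w$ belong to the localized Grothendieck ring of varieties with monodromy
$$D^\mu={\cal M}^\mu(\kk)\big[\LL^{\pm1/2},([GL(n)]^{-1})_{n\ge1}\big].$$
They define a linear map
$$\Phi:H(\CC)\to{\cal R}_{\Gamma,D^\mu}=\bigoplus_{\gamma\in\Gamma}D^\mu\,\hat e_\gamma,\qquad
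\hat e_{\gamma}\hat e_{\gamma'}=\LL^{\frac12\langle\gamma,\gamma'\rangle}\hat e_{\gamma+\gamma'},$$
from the motivic Hall algebra to the quantum torus.

The main theorem of \cite{KS} (Theorem 8, with its consequence Theorem 7) assumes that the forms $Q_E$ come from orientation data. It says that $\Phi$ is multiplicative {\it after} $D^\mu$ is replaced by a quotient $\overline{D^\mu}$, in which varieties with the same rational homological motive are identified.

The proof in \cite{KS} relied on a conjectural integral identity. This is now a theorem: see \cite{Le1}, \cite{NP}, \cite{LN}, and \cite{Ng} for formal series over any field of characteristic zero. Joyce and Upmeier \cite{JU} constructed orientation data for compact Calabi-Yau threefolds. The quotient, however, has remained. Bussi, Joyce and Meinhardt \cite{BJM} introduced a finer one, in which $I(Q)$ is forced to depend only on the rank and the determinant of $Q$. Using their motives, Bu \cite{Bu} extended the identity behind the theorem to $(-1)$-shifted symplectic stacks. Even the finer quotient identifies every smooth conic bundle with a trivial one, which $D^\mu$ does not (Remark \ref{strict}). As far as we know, an integration map without a quotient was available only for global critical loci, such as those given by quivers with potential (see \cite{DM}).

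The purpose of this paper is to remove the quotient where this can be done, and to show that it cannot always be done.

\subsection{Witt orientations}

In Section 3 we attach to an exact triangle $T=(E_1\to E\to E_2)$ over a field $K\supset\kk$ an element $\lambda(T)$ of the Witt group $\Witt(K)$. It is given by a triple Massey product.

\begin{defn}
A Witt function on $\CC$ assigns an element $h(E)\in\Witt(K)$ to each isomorphism class of objects $E\in\CC(K)$, for each field $K\supset\kk$. It must commute with field extensions. It must also be constructible: the base of any family of objects has a finite stratification such that on each stratum $h$ is given, at all scheme-theoretic points, by a vector bundle with a non-degenerate quadratic form.

A Witt orientation is a Witt function such that for all exact triangles
\begin{equation}\label{or}
h(E)=h(E_1)+h(E_2)+\lambda(T).
\end{equation}
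\end{defn}

The same definition applies to ind-constructible subcategories closed under extensions. Keeping only the rank and the determinant in (\ref{or}), one gets the orientation data of \cite[Section 5.2]{KS}. Since $I(Q)$ depends only on the Witt class of $Q$, each Witt function $h$ defines a weight (\ref{weight}) and a map $\Phi=\Phi_h$.

\begin{thm}\label{T1}
If $h$ is a Witt orientation, then $\Phi_h:H(\CC)\to{\cal R}_{\Gamma,D^\mu}$ is a homomorphism of algebras, lifting that of \cite{KS}. For any stability condition the elements $A_V^{mot}=\Phi_h(A_V^{\op{Hall}})$ satisfy the Factorization Property $A^{mot}_{V_1\sqcup V_2}=A^{mot}_{V_1}A^{mot}_{V_2}$ with coefficients in $D^\mu$.
\end{thm}

Theorem \ref{T1} follows from the argument of \cite{KS} once the definition is made. The real problem is the existence of $h$.

\begin{thm}\label{T2}
a) If $\CC$ has an ind-constructible bounded $t$-structure with a heart of finite length, then $\CC$ has a canonical Witt orientation. For arbitrary $\CC$, so does the category of semistable objects of a fixed phase, for any stability condition.

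b) Let $X$ be a smooth projective complex threefold with trivial canonical bundle, with $H^1(X,\cO_X)=0$, and with no $2$-torsion in $H^\bullet(X,\Z)$. Suppose that there is a finite group $G\subset\op{Aut}(X)$ of odd order, possibly trivial, such that every $G$-invariant algebraically trivial class in $CH^2(X)$ is torsion. Then $D^b(X)$ has a Witt orientation.
\end{thm}

No orientation data is assumed here. Part a) is elementary, and is the analog for Witt groups of constructions in \cite[Section 8.2]{KS} and \cite{Da}. Part b) is our main positive result. Its hypothesis on cycles holds if $X/G={\bf P}^3$. By \cite{BS} it holds more generally if $X/G$ is rationally connected and $H^3(X,\Q)^G=0$.

\begin{cor}\label{C1}
Let $X$ be a smooth complex quintic of the form $x_0^5=f(x_1,\dots,x_4)$, for example the Fermat quintic. Then the Hall algebra of the whole category $D^b(X)$ has an integration homomorphism, and the wall-crossing formulas hold, with coefficients in $D^\mu$.
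\end{cor}

The strongest statement one could hope for is that the quotient is superfluous for every category with orientation data. This is false.

\begin{thm}\label{T3}
There exist a smooth projective complex Calabi-Yau threefold $X$ and a field $\kk\supset\C$ with the following property. The category $D^b(X_\kk)$ has orientation data, but there is no Witt function $h$ for which $\Phi_h:H(D^b(X_\kk))\to{\cal R}_{\Gamma,D^\mu}$ is a homomorphism. In particular $D^b(X)$ has no Witt orientation.
\end{thm}

Two questions are left open. First, Theorem \ref{T3} excludes all weights of the shape (\ref{weight}), but not weights of some other shape. Second, we do not settle the case of a very general quintic. There the Abel-Jacobi map vanishes on algebraically trivial cycles, so the Bloch-Beilinson conjectures predict that Theorem \ref{T2}b) applies with $G=\{1\}$. We cannot prove this prediction.

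\subsection{About the content of the paper}

In Section 2 we recall the facts we use about Milnor fibers, and show that $D^\mu$ distinguishes all Witt classes. Section 3 introduces $\lambda(T)$, and Section 4 proves Theorem \ref{T1}. In Section 5 we prove Theorem \ref{T2}. For a compact threefold we first orient zero-dimensional sheaves, and then use $K$-theory to study the obstructions to extending this orientation. That section also contains a short independent proof of Corollary \ref{C1}, valid over suitable number fields. In Section 6 we prove Theorem \ref{T3} by computing $\lambda$ on a Borcea-Voisin threefold.

We use the foundations of \cite{KS} (ind-constructible categories, cyclic minimal models, Milnor fibers in families, Hall algebras) as they are set up there.

\section{Motivic Milnor fibers and quadratic forms}

\subsection{Recollection on Milnor fibers}

For a field $K$ of characteristic zero, ${\cal M}^\mu(K)$ is the Grothendieck group of $K$-varieties with a good action of $\mu=\varprojlim\mu_n$. As usual, the class of $Y\times{\bf A}^n$ does not depend on the lifting of the action from $Y$. The product is the convolution of \cite{DL}, \cite{Lo}. The element $\LL^{1/2}$ is a formal square root of $\LL=[{\bf A}^1]$. We write $\phi_x(f)=1-MF_x(f)$ and $\phi=\phi_0$. We need two theorems about formal series over $K$.

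\begin{itemize}
\item {\it Thom-Sebastiani theorem} (\cite[Theorem 6]{KS}, after \cite{DL}, \cite{Lo}; see also \cite{Le2}). One has $\phi(f\oplus g)=\phi(f)\phi(g)$.
\item {\it Integral identity} (\cite[Conjecture 4]{KS}, proved in \cite{Ng}). Let $W$ be a formal series on $V_1\times V_2\times V_3$ without constant term, invariant under the action of ${\bf G}_m$ with weights $(1,-1,0)$. Then in ${\cal M}^\mu(K)[\LL^{-1}]$
$$\int_{v\in V_1}\phi_{(v,0,0)}(W)=\LL^{\dim V_1}\phi(W_{|V_3}).$$
\end{itemize}

An equality of motivic functions on a variety can be checked at its scheme-theoretic points. Indeed, an equality at a generic point spreads to an open set, and one applies noetherian induction.

\subsection{Independence of Witt classes}

Let $Q$ be a non-degenerate form of rank $r\ge1$, and let $\overline Q\subset{\bf P}^{r-1}$ be its quadric. Blowing up the origin gives $MF_0(Q)=[Q=1]+(1-\LL)[\overline Q]$, that is,
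\begin{equation}\label{quad}
\phi(Q)=[Q=0]-[Q=1].
\end{equation}
Here $\mu_2$ acts by a sign on the second variety. By the Thom-Sebastiani theorem, $I$ is a homomorphism $\Witt(\kk)\to(D^\mu)^\times$.

The next statement will be used for the counterexample. It is close to results of Koll\'ar \cite{Ko} on conics, and of Bachmann and Vishik \cite{BV}, \cite{Vi} on affine quadrics.

\begin{prp}\label{indep}
The elements $I(q)\in D^\mu$, $q\in\Witt(\kk)$, are linearly independent over $\Z[t^{\pm1}]$, where $t=\LL^{1/2}$.
\end{prp}

{\it Proof.} For a smooth projective variety $V$ let $n_i$ be the rank of the intersection pairing $CH_i(V)/2\times CH^i(V)/2\to\Z/2$. Put $\nu(V)=\sum n_it^{2i}$. This invariant is additive on direct sums of Chow motives, and a Lefschetz twist multiplies it by $t^2$. By Bittner's presentation \cite{Bit} it extends to a $\Z[\LL]$-linear map on $K_0(Var_\kk)$. Forgetting the $\mu$-action and localizing, we get a $\Z[t^{\pm1}]$-linear map $\nu:D^\mu\to\Q(t)$.

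By Springer's theorem all closed points of an anisotropic quadric have even degree, so $\nu$ vanishes on it. Let $Q$ be anisotropic of rank $r$, and put $Q'=Q\oplus\langle-1\rangle$. Without the action, (\ref{quad}) reads $1+\LL[\overline Q]-[\overline{Q'}]$. If $Q'$ is isotropic, then $[\overline{Q'}]=1+\LL^{r-1}+\LL[\overline{Q''}]$ with $Q''$ anisotropic. Therefore
$$\nu(I(Q))=\begin{cases}t^{-r}&\text{if $Q$ does not represent $1$,}\\-t^{r-2}&\text{if $Q$ represents $1$.}\end{cases}$$

Suppose that $\sum c_iI(q_i)=0$ with distinct $q_i$ and non-zero $c_i$. Multiplying by a unit we may assume that $q_0=0$ and that $c_0$ has the largest degree. Let $r_i$ be the rank of the anisotropic representative of $q_i$. Applying $\nu$ gives $S_1+S_2=0$, where $S_1=\sum c_it^{-r_i}$ runs over the representatives which do not represent $1$, and $S_2$ collects the other terms.

Now extend scalars to $\kk(z)$, multiply by $I(\langle z\rangle)$, and apply $\nu$ again. Adding $\langle z\rangle$ keeps a form anisotropic and does not change whether it represents $1$. Hence $t^{-1}S_1+tS_2=0$, and so $S_1=0$. But $r_i>0$ for $i\ne0$, so the leading term of $c_0$ cannot cancel in $S_1$. $\blacksquare$

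\begin{rmk}\label{strict}
Even for $\kk=\C$ the quotients of \cite{KS} and \cite{BJM} lose information. In both of them $\phi(Q)$, for a family of forms, depends only on the rank and the determinant. Integrating (\ref{quad}) over the forms $cQ$, $c\in{\bf G}_m$, gives $\LL[Q=0]-\LL^r$, so the same is true of $[\overline Q]$. Thus any smooth conic bundle $P\to S$ is identified with $S\times{\bf P}^1$.

Let $S$ be the square of the elliptic curve with $j=0$. Its N\'eron-Severi lattice has rank $4$ and odd discriminant. Take $P$ with non-trivial Brauer class. Then $Pic(P)$ is generated by $Pic(S)$ and $K_{P/S}$, and the class of $K_{P/S}$ in $H^2(P,\Z/2)$ comes from $S$. Hence $n_2(P)=4$, while $n_2(S\times{\bf P}^1)=5$. So the two classes differ in $D^\mu$.
\end{rmk}

\section{The Witt class of an exact triangle}

\subsection{Self-dual complexes}

By a {\it self-dual complex} over a ring $R$ we mean a bounded complex $P$ of finite free $R$-modules with a perfect graded symmetric pairing $P\otimes P\to R[-3]$ which is a morphism of complexes. The bilinear form $(da,b)$ on $P^1$ is then symmetric. For a field $R$ we denote by $\tau(P)$ the Witt class of the quadratic form $\frac12(da,a)$. The Witt class of a degenerate form always means that of its quotient by the radical.

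\begin{lmm}\label{red}
Let $P$ be a self-dual complex over a field, and $N\subset N^\perp$ a subcomplex. Then $\tau(P)-\tau(N^\perp/N)$ is the class of the form $\frac12(da,a)$ on $H^1(P/N)$.
\end{lmm}

{\it Proof.} Let $V$ be a quadratic space, $V_0$ a subspace, and $V_1$ its orthogonal. Then $[V]=[V_0]+[V_1]$ in the Witt group. To see this, assume $V$ non-degenerate and reduce by the isotropic subspace $V_0\cap V_1$.

Take $V=P^1$ and $V_0=(N^\perp)^1$. Then $[V_0]=\tau(N^\perp/N)$ and $V_1=\{a\,|\,da\in N\}$. The radical of $V_1$ contains $N^1+dP^0$. $\blacksquare$

\subsection{Definition and the cocycle identity}

Consider an exact triangle in $\CC(K)$:
$$T:\quad E_1\stackrel{i}{\to}E\stackrel{p}{\to}E_2\stackrel{\alpha}{\to}E_1[1].$$
Put $V(T)=\{\beta\in\Ext^1(E_1,E_2)\,|\,\alpha\beta=0,\ \beta\alpha=0\}$. For $\beta\in V(T)$ the Massey product $\langle\alpha,\beta,\alpha\rangle\in\Ext^2(E_2,E_1)$ is defined up to left and right multiples of $\alpha$. These multiples are orthogonal to $V(T)$ for the Calabi-Yau pairing.

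\begin{defn}
The element $\lambda(T)\in\Witt(K)$ is the class of the quadratic form $q_T(\beta)=\frac12(\langle\alpha,\beta,\alpha\rangle,\beta)$ on $V(T)$. We also denote it by $\lambda(E_1\to E)$.
\end{defn}

This class depends only on the isomorphism class of $T$. It commutes with field extensions and is constructible in families. To compute it, write $\beta=p\beta'=\beta''i$. Then $\beta'\alpha=\pm i\langle\alpha,\beta,\alpha\rangle$, so
\begin{equation}\label{toda}
q_T(\beta)=\pm\tfrac12\op{tr}(\beta''\beta'\alpha).
\end{equation}

Present $E$ as the twisted complex $(E_1\oplus E_2,\alpha)$. Then $\End^\bullet(E)$ has a filtration with factors
$$\Hom^\bullet(E_2,E_1),\qquad\End^\bullet(E_1)\oplus\End^\bullet(E_2),\qquad\Hom^\bullet(E_1,E_2).$$
A {\it model of $T$} is a filtered self-dual complex $N\subset N^\perp\subset P$ which is quasi-isomorphic to this filtered complex, compatibly with the pairings on the cohomology of the factors. In a model, $H^1(P/N)$ maps onto $V(T)\subset H^1(P/N^\perp)$. The connecting map $H^1(P/N)\to H^2(N)$ is the Massey product, and this fixes its sign. So Lemma \ref{red} gives
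\begin{equation}\label{tau}
\tau(P)=\tau(N^\perp/N)+\lambda(T).
\end{equation}

The class $\lambda$ is an analog of the Maslov index in Wall's non-additivity formula \cite{Wa}, and has similar properties. We write $F/E$ for the cone of $E\to F$.

\begin{prp}\label{coc}
1) If $\alpha=0$ or $i=0$, then $\lambda(T)=0$.

2) For morphisms $E_1\to E_2\to E_3$ one has
$$\lambda(E_1\to E_2)+\lambda(E_2\to E_3)=\lambda(E_1\to E_3)+\lambda(E_2/E_1\to E_3/E_1).$$

3) Rotation of a triangle changes the sign of $\lambda$.

4) Complete a commutative square in the $A_\infty$-category $\CC(K)$ by cones to a $3\times3$ diagram with rows $T_j$ and columns $T'_j$. Then
$$\lambda(T_2)-\lambda(T_1)-\lambda(T_3)=\lambda(T'_2)-\lambda(T'_1)-\lambda(T'_3).$$
In particular $\lambda$ is additive on direct sums of triangles.
\end{prp}

{\it Proof.} 1) In the first case $q_T=0$. In the second $\alpha$ is a split epimorphism, so $V(T)=0$.

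2) Choose a cyclic minimal model for the three objects $E_1$, $E_2/E_1$, $E_3/E_2$, and present $E_3$ as a twisted complex on them. All endomorphism complexes are then self-dual, and those of the three factors have zero differential. Applying (\ref{tau}) twice, we see that each side equals $\tau(\End^\bullet(E_3))$.

3) Apply 2) to $E_1\to E\to E_2$. The composition is zero, and $E/E_1\to E_2/E_1$ is a split monomorphism. So the right side vanishes by 1).

4) For a filtration $0=F_0\to F_1\to\dots\to F_n$ put $\lambda(F_\bullet)=\sum\lambda(F_{j-1}\to F_j)$. By 2), refining $F_\bullet$ by a filtration of one factor adds the value of $\lambda$ on that filtration. Let the square have entries $E_{jk}$, and let $F$ be the pushout of $E_{12}\leftarrow E_{11}\to E_{21}$. Consider the filtrations
$$E_{11}\to E_{12}\to F\to E_{22},\qquad E_{11}\to E_{21}\to F\to E_{22}.$$
Both refine $E_{11}\to F\to E_{22}$ by a split filtration of $F/E_{11}$, so they have the same $\lambda$. The first gives $\lambda(T'_2)+\lambda(T_1)+\lambda(T_3)$, and the second gives $\lambda(T_2)+\lambda(T'_1)+\lambda(T'_3)$. $\blacksquare$

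For any Witt function $h$ we define its {\it defect}
$$\delta(T)=h(E)-h(E_1)-h(E_2)-\lambda(T).$$
It also satisfies identity 2).

\section{The integration map}

Here we follow the proof of \cite[Theorem 8]{KS}, keeping track of Witt classes. Let $h$ be any Witt function, and let $E_1,E_2\in\CC(K)$. Let $W$ be the potential of a cyclic minimal model of this pair. It is a series on $V_1\times V_2\times V_3$, where
$$V_1=\Ext^1(E_2,E_1),\quad V_2=\Ext^1(E_1,E_2),\quad V_3=\Ext^1(E_1,E_1)\oplus\Ext^1(E_2,E_2).$$
It is invariant for the weights $(1,-1,0)$, and $W_{|V_3}=W_{E_1}\oplus W_{E_2}$. A point $\alpha\in V_1$ defines a triangle $T_\alpha$ with middle term $E_\alpha$.

By Steps 2 and 3 in \cite[Section 6.3]{KS}, the expansion of $W$ at $\alpha$ is formally isomorphic to the direct sum of $W_{E_\alpha}$, a zero function, and a non-degenerate quadratic form. This form has rank $(E_\alpha,E_\alpha)_{\le1}-(E_0,E_0)_{\le1}$. It is the non-degenerate part of $\frac12(d_\alpha a,a)$, where $d_\alpha$ is the twisted differential on $\Ext^\bullet(E_0,E_0)$. By (\ref{tau}) its Witt class is $\lambda(T_\alpha)$. So the Thom-Sebastiani theorem gives
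$$w(E_\alpha)=\LL^{\frac12(E_0,E_0)_{\le1}}\,I\big(h(E_1)+h(E_2)\big)\,I(\delta(T_\alpha))\,\phi_\alpha(W).$$

By the definition of the Hall product, $\Phi_h$ is multiplicative on the delta functions of $E_1$ and $E_2$ if and only if
\begin{equation}\label{mult}
\LL^{-(E_2,E_1)_{\le0}}\int_{\alpha\in V_1}w(E_\alpha)=\LL^{\frac12\chi(E_1,E_2)}w(E_1)w(E_2).
\end{equation}
We have $\chi(E_1,E_2)=(E_1,E_2)_{\le1}-(E_2,E_1)_{\le1}$ and $(E_2,E_1)_{\le0}=(E_2,E_1)_{\le1}+\dim V_1$. After cancelling units, (\ref{mult}) becomes
\begin{equation}\label{defect}
\int_{\alpha\in V_1}I(\delta(T_\alpha))\,\phi_\alpha(W)=\LL^{\dim V_1}\phi(W_{E_1})\phi(W_{E_2}).
\end{equation}

{\it Proof of Theorem \ref{T1}.} If $\delta=0$, then (\ref{defect}) is the integral identity. So (\ref{mult}) holds over every field $K\supset\kk$, without any quotient. For two families of objects over varieties $S_1,S_2$ it therefore holds as an equality of motivic functions on $S_1\times S_2$. Integrating it gives multiplicativity on these families. Families over quotient stacks $S_j/GL(n_j)$ are treated by dividing by $[GL(n_1)][GL(n_2)]$. The Factorization Property holds already in the Hall algebra, by \cite[Proposition 11]{KS}. $\blacksquare$

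The same proof applies to the Hall algebra of a subcategory closed under extensions which has a Witt orientation.

\section{Construction of Witt orientations}

\subsection{Categories of finite length}

Let $\cA\subset\CC$ be an ind-constructible subcategory. We assume that each $\cA(K)$ is an abelian subcategory, closed under extensions, of the heart of a $t$-structure. When we say that $\cA$ has {\it finite length}, we include the condition that its semisimple objects form an ind-constructible subset. (In characteristic zero, semisimplicity is not affected by field extensions.)

This condition holds for zero-dimensional sheaves. It also holds for semistable objects of a fixed phase: by the Support Property, the non-semisimple objects of a given class are the middle terms of finitely many constructible families of non-split extensions.

\begin{lmm}\label{fl}
If $\cA$ has finite length, then it has a unique Witt orientation which vanishes on semisimple objects.
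\end{lmm}

{\it Proof.} We use induction on the length. For a simple subobject $S\subset E$ we must put $h(E)=\lambda(S\to E)+h(E/S)$. Let $S'\ne S$ be another simple subobject. By induction and Proposition \ref{coc}, this expression equals
$$\lambda(S\oplus S'\to E)+h(E/(S\oplus S')),$$
which is symmetric in $S$ and $S'$. So $h$ is well defined. To prove (\ref{or}), choose $S\subset E_1$ and apply Proposition \ref{coc} to $S\to E_1\to E$.

We see that $h(E)=\lambda(F_\bullet)$ for any filtration of $E$ with semisimple factors. Such a filtration survives field extensions, and spreads from the generic point of a family to an open set. Hence $h$ is a Witt function. $\blacksquare$

\begin{lmm}\label{heart}
A Witt orientation of the heart $\cA$ of an ind-constructible bounded $t$-structure extends uniquely to $\CC$.
\end{lmm}

{\it Proof.} We must put
$$h(E)=\sum_j(-1)^jh(H^jE)+\lambda(\text{canonical filtration of }E).$$
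This is a Witt function. Extend its defect $\delta$ to filtrations as we did for $\lambda$. It vanishes on canonical filtrations and on split triangles. By part 3) of Proposition \ref{coc} it vanishes on all rotations of short exact sequences of $\cA$.

Let $u$ be a morphism in $\cA[n]$, factored as an epimorphism $e$ followed by a monomorphism $m$. Then
$$\delta(u)+\delta(Cone(e)\to Cone(u))=\delta(e)+\delta(m)=0.$$
The second term on the left belongs to the canonical filtration of $Cone(u)$. Hence $\delta$ vanishes on the triangle of $u$ and on its rotations.

Now take any filtration. Without changing $\delta$, refine it so that each factor lies in a shift of $\cA$. Suppose that a factor in $\cA[a]$ is followed by one in $\cA[b]$ with $b>a$. If $b\ge a+2$, their extension splits, and we interchange them. If $b=a+1$, their extension is the cone of a morphism in $\cA[a]$, and we replace the two factors by those of its canonical filtration.

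Both moves preserve $\delta$ and replace $(a,b)$ by $(b,a)$. After finitely many moves we reach a refinement of the canonical filtration by filtrations inside the categories $\cA[n]$. For it $\delta=0$. $\blacksquare$

The two lemmas prove Theorem \ref{T2}a).

\subsection{Cyclic covers of the projective space}

The following argument proves Corollary \ref{C1} directly. It is not used later.

\begin{prp}
Let $X\to{\bf P}^3$ be a smooth cyclic cover $x_0^n=f$ with $(n,\deg f)=(5,5)$ or $(3,6)$. If $\kk$ contains the roots of unity of order $4n$, then $D^b(X)$ has a Witt orientation.
\end{prp}

{\it Proof.} A kernel $\cP\in D^b(X\times X)$ defines a functor $F_\cP$, and hence a function $T\mapsto\lambda(F_\cP T)$ on triangles. Let $o(\cP)$ be its class modulo the functions $u(E)-u(E_1)-u(E_2)$, where $u$ is a Witt function. We have to show that $o(\cO_\Delta)=0$.

For a triangle of kernels $\cP'\to\cP\to\cP''$ put $u(E)=\lambda(F_{\cP'}E\to F_\cP E)$. Part 4) of Proposition \ref{coc} then gives $o(\cP)=o(\cP')+o(\cP'')$. So $o$ is a homomorphism on $K_0(X\times X)$. It vanishes on external products. Indeed, for such a kernel $F_\cP T$ is a fixed object tensored with a triangle of complexes of vector spaces. This is a direct sum of triangles as in part 1) of Proposition \ref{coc}.

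Let $\cP$ be the structure sheaf of $X\times_{{\bf P}^3}X$. It is the flat pullback of the diagonal of ${\bf P}^3$, so Beilinson's resolution gives $o(\cP)=0$. On the other hand, this fiber product is the divisor $\prod_{\zeta^n=1}(x_0'-\zeta x_0)=0$ in the total space of a line bundle over $X$. Hence $\cP$ has a filtration whose $n$ factors are line bundles on the graphs of the deck transformations.

Each factor defines an autoequivalence which multiplies the Serre pairing by an $n$-th root of unity. Such a root is a square, so the autoequivalence preserves $\lambda$. Thus $n\cdot o(\cO_\Delta)=0$. Finally $n$ is odd, and $2\Witt(K)=0$ because $\sqrt{-1}\in K$. $\blacksquare$

\subsection{Behavior under specialization}

Until the end of Section 5, $X$ is a smooth projective complex Calabi-Yau threefold and all fields contain $\C$. Thus $2\Witt(K)=0$, and multiplying a form by a non-zero complex number does not change its class. We denote by $h_0$ the Witt orientation of zero-dimensional sheaves given by Lemma \ref{fl}.

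Let $R=\kappa[[\pi]]$, with fraction field $\eta$. We regard $\Witt(\kappa)$ as a subgroup of $\Witt(\eta)$. For a self-dual complex $P$ over $R$ put
$$\varepsilon(P)=\tau(P_\eta)-\tau(P_\kappa)\in\Witt(\eta).$$

\begin{lmm}\label{eps}
The class $\varepsilon(P)$ depends only on the isomorphism class of $P$, with its pairing, in the derived category of $R$.
\end{lmm}

{\it Proof.} Lift a graded complement of $\op{Ker}d\subset P_\kappa$ to a free summand $U\subset P$. The pairing is perfect on the contractible subcomplex $P'=U\oplus dU$, so $P=P'\oplus P'^\perp$. The form $(da,b)$ on $P'^1$ has radical $dU^0$ and is unimodular on $U^1$. A unimodular form over $R$ is isomorphic to a constant one, so $\varepsilon(P')=0$. Replacing $P$ by $P'^\perp$ we may assume that it is minimal: $d\equiv0$ modulo $\pi$.

A quasi-isomorphism of minimal complexes is an isomorphism. So it remains to compare two homotopic pairings on one minimal complex. The corresponding bilinear forms on $P^1$ differ by $s(da,db)$, where $s$ is a bilinear form on $P^2$. We may take $s$ symmetric. Identify $P^2$ with the dual of $P^1$ by the first pairing. The matrices of the two forms are then $B$ and $B+BSB$, with $B\equiv0$ modulo $\pi$. The binomial series $g=(1+SB)^{1/2}$ converges, and $g^tBg=B+BSB$. $\blacksquare$

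Let $E$ be an $R$-flat coherent sheaf on $X_R$. The minimal free model of $R\Hom(E,E)$ with the symmetrized Serre pairing is self-dual, by Serre duality over $\kappa$. We denote its invariant by $\varepsilon(E)$. It vanishes if $E$ is pulled back from $X_\kappa$.

\begin{lmm}\label{spec}
1) For a short exact sequence $T=(E_1\to E\to E_2)$ of $R$-flat sheaves,
$$\lambda(T_\eta)-\lambda(T_\kappa)=\varepsilon(E)-\varepsilon(E_1)-\varepsilon(E_2).$$

2) If $E$ is $R$-flat with zero-dimensional fibers, then $h_0(E_\eta)-h_0(E_\kappa)=\varepsilon(E)$.
\end{lmm}

{\it Proof.} 1) Resolve $T$ by a short exact sequence of finite complexes of vector bundles. The \v Cech complex of endomorphisms of the middle term has a three-step filtration as in Section 3.2, compatible with the symmetrized trace pairing. Choose a finite free filtered complex $P$ with minimal factors and a filtered quasi-isomorphism from $P$ to this complex. Pull back the pairing. It is perfect by Serre duality over $\kappa$. Then $P_\eta$ and $P_\kappa$ are models of $T_\eta$ and $T_\kappa$. Subtract the two instances of (\ref{tau}) and use Lemma \ref{eps}.

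2) We may assume that $E_\kappa$ is supported at one point, with residue field $\kappa'$. Choose formal coordinates $z_1,z_2,z_3$ at this point in which the volume form is $dz_1dz_2dz_3$. Then $E$ is a finite free $\kappa'[[\pi]]$-module with commuting, topologically nilpotent operators $z_j$. The complex $R\Hom(E,E)$ is the Koszul complex
$$P(E)=\End_{\kappa'[[\pi]]}(E)\otimes\Lambda(e_1,e_2,e_3),\qquad d=\sum\op{ad}(z_j)\,e_j.$$
The Serre trace is $\op{Tr}_{\kappa'/\kappa}\op{tr}$ of the coefficient of $e_1e_2e_3$. This complex is self-dual.

The same description applies to subquotients of $E_\kappa$. It also applies to subquotients of $E_\eta$, since they are generic fibers of flat subquotients of $E$. By (\ref{tau}) the function $\tau(P(\bullet))$ satisfies (\ref{or}) on these subquotients. It suffices to show that it vanishes on simple ones, for then it equals $h_0$.

Let $S$ be simple. The operators $\op{ad}(z_j)$ on $\End(S)$ are semisimple. After a general linear change of coordinates, $\op{ad}(z_2)$ and $\op{ad}(z_3)$ vanish on the kernel of $\op{ad}(z_1)$. This kernel is an orthogonal summand and contributes zero to $\tau$. Let $U$ be the image of $\op{ad}(z_1)$. The degree one part of $U\otimes\Lambda$ is $dU\oplus Ue_2\oplus Ue_3$. The first summand lies in the radical of $(da,b)$, and the other two are isotropic. So $\tau(P(S))=0$. $\blacksquare$

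\subsection{Compact Calabi-Yau threefolds}

{\it Proof of Theorem \ref{T2}b).} By Lemma \ref{heart} it is enough to orient coherent sheaves. It suffices to consider fields $K=\C(U)$, where $U$ is a smooth variety.

Let $\cA=Coh(X_K)$, and let $\cZ\subset\cA$ consist of the zero-dimensional sheaves. Let $M(K)$ be the abelian group generated by $\Witt(K)$ and by the isomorphism classes $[E]$ of objects of $\cA$, with the relations
$$[E]=[E_1]+[E_2]+\lambda(T),\qquad [F]=h_0(F).$$
Here $T$ runs over short exact sequences and $F$ over $\cZ$. The quotient of $M(K)$ by the image of $\Witt(K)$ is $K_0(\cA/\cZ)$. In Steps 1--5 we show that $\Witt(K)\to M(K)$ is injective. In Step 6 we construct $h$.

\medskip
{\it Step 1. Objects over $\C$.}

The group $\Witt(\C)=\Z/2$ records the rank. By the formula for the rank in Section 4,
$$\lambda(T)=(E,E)_{\le1}+(E_1,E_1)_{\le1}+(E_2,E_2)_{\le1}+\chi(E_1,E_2)\pmod2.$$
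Choose a $\Z/2$-valued quadratic refinement $q$ of the alternating form $\chi$ on the numerical Grothendieck group. Adding $\chi(\cO_X,\bullet)$ if necessary, we arrange that $q(\cO_x)=0$. Then $h_\C(E)=(E,E)_{\le1}+q(E)$ satisfies (\ref{or}) over $\C$. It vanishes on the sheaves $\cO_x$, so it extends $h_0$.

\medskip
{\it Step 2. The obstruction homomorphism.}

Let ${\cal V}(\cA)$ be Deligne's Picard groupoid of virtual objects \cite[Section 4]{De}. It is the fundamental groupoid of the $K$-theory space of $\cA$, and the target of the universal determinant functor. Consider the Picard groupoid with one object and with automorphism group $\Witt(K)$. By Proposition \ref{coc} there is a determinant functor with values in it, which sends all isomorphisms to $0$ and a short exact sequence $T$ to $\lambda(T)$. It induces an additive functor $\theta$ on ${\cal V}(\cA)$. The function $h_0$ trivializes the restriction of $\theta$ to ${\cal V}(\cZ)$.

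By Quillen's localization theorem \cite{Qu}, $K_1(\cA/\cZ)$ is the group of isomorphism classes of pairs $(\xi,u)$, where $\xi\in{\cal V}(\cZ)$ and $u:\xi\to0$ is a morphism in ${\cal V}(\cA)$. Comparing $\theta(u)$ with the trivialization gives a homomorphism
$$\rho:K_1(\cA/\cZ)\to\Witt(K).$$
It commutes with field extensions. It vanishes on automorphisms of objects of $\cA$. By Step 1 it vanishes for $K=\C$.

Suppose that short exact sequences $T_j=(E_j'\to E_j\to E_j'')$ and objects $F_k\in\cZ$ satisfy
$$\sum\pm([E_j]-[E_j']-[E_j''])=\sum\pm[F_k]$$
in the free abelian group on isomorphism classes. They define a pair $(\xi,u)$, on which $\rho$ takes the value $\sum\pm\lambda(T_j)-\sum\pm h_0(F_k)$. The kernel of $\Witt(K)\to M(K)$ consists exactly of these values. So we must prove that $\rho=0$.

Filter $\cA$ by the codimension of the support. The localization sequences \cite[Section 7.5]{Qu} show that $K_1(\cA/\cZ)$ is generated by classes of three kinds:
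\begin{itemize}
\item scalar automorphisms of $\cO_{X_K}$;
\item non-zero rational functions $f$ on integral curves $Z\subset X_K$, viewed as automorphisms of $\cO_Z$ in $\cA/\cZ$;
\item lifts of elements of $H^1(X_K,{\cal K}_2)$, which are well defined modulo classes of the second kind.
\end{itemize}
We know that $\rho$ vanishes on the first kind.

\medskip
{\it Step 3. Functions on curves.}

We may assume that $f$ is transcendental over $K$, since such functions generate $K(Z)^\times$. Write $f=s_0/s_1$, where $s_0,s_1$ are sections of a line bundle $L$ on $Z$. For an injective section $s:\cO_Z\to L$, over any extension of $K$, put
$$r(s)=\lambda(s)+h_0(\op{Coker}s).$$
Then $\rho(f)=\pm(r(s_0)-r(s_1))$.

Consider the pencil $s_t=(1-t)s_0+ts_1$. As $f$ is transcendental, $s_t$ is injective at every point of ${\bf A}^1_K$. So its cokernel is flat over ${\bf A}^1_K$, with zero-dimensional fibers. Complete the line at any closed point, and apply both parts of Lemma \ref{spec}. The terms $\varepsilon(\op{Coker}s_t)$ cancel, and $\varepsilon(\cO_Z)=\varepsilon(L)=0$. We get $r(s_\eta)=r(s_\kappa)$.

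Hence the generic value of $r$, which lies in $\Witt(K(t))$, has zero second residue at all closed points of ${\bf A}^1_K$. By Milnor's exact sequence \cite[Chapter IX]{Lam} it comes from $\Witt(K)$. Taking the points $t=0$ and $t=1$, we find that it equals both $r(s_0)$ and $r(s_1)$. Thus $\rho(f)=0$.

\medskip
{\it Step 4. Two consequences of the absence of torsion.}

For a smooth connected variety $Y$ over a field of characteristic zero, the Merkurjev-Suslin theorem gives a natural exact sequence (\cite{Su}, \cite[Section 3]{CT})
$$0\to H^1(Y,{\cal K}_2)/2\to NH^3(Y)\to CH^2(Y)[2]\to0.$$
Here $NH^3(Y)$ consists of the classes in $H^3_{et}(Y,\Z/2)$ which vanish at the generic point.

Our hypotheses give $H^1(X,\Z/2)=0$ and $H^2(X,\Z/2)=Pic(X)/2$. By the K\"unneth formula,
$$H^3_{et}(X_K,\Z/2)=H^3(K,\Z/2)\oplus\big(Pic(X)\otimes K^\times/2\big)\oplus H^3(X,\Z/2).$$
The middle summand is the image of $Pic(X)\otimes K^\times\to H^1(X_K,{\cal K}_2)$. Suppose that a class $(a,0,b)$ lies in $NH^3(X_K)$. After shrinking $U$, it vanishes on a dense open subset of $X\times U$. Restricting to a general $\{x\}\times U$ gives $a=0$. Restricting to a general $X\times\{u\}$ gives $b\in NH^3(X)$. So
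$$NH^3(X_K)=\big(Pic(X)\otimes K^\times/2\big)\oplus NH^3(X).$$

The map $CH^2(X)\to CH^2(X_K)$ is split injective, by specialization to a point of $U$. Comparing the exact sequences for $X$ and $X_K$ we conclude:

(i) $H^1(X_K,{\cal K}_2)/2$ is generated by $Pic(X)\otimes K^\times$ and $H^1(X,{\cal K}_2)$;

(ii) $CH^2(X_K)/CH^2(X)$ has no $2$-torsion.

\medskip
{\it Step 5. Vanishing of $\rho$.}

By Step 3, $\rho$ induces a homomorphism on $H^1(X_K,{\cal K}_2)/2$. Classes from $Pic(X)\otimes K^\times$ are represented by scalar automorphisms of structure sheaves of divisors. Classes from $H^1(X,{\cal K}_2)$ are defined over $\C$. So $\rho$ vanishes on both, and $\rho=0$ by (i). Thus $\Witt(K)\subset M(K)$.

\medskip
{\it Step 6. Averaging.}

Let $M_0(K)\subset M(K)$ be generated by $\Witt(K)$ and the sheaves defined over $\C$. There is a retraction $\op{pr}:M_0(K)\to\Witt(K)$ which equals $h_\C$ on these sheaves. Indeed, suppose that a combination $\xi$ of them lies in $\Witt(K)$. Then its class in $K_0(\cA/\cZ)$ vanishes over $K$. By specialization it vanishes over $\C$. So $\xi=h_\C(\xi)$ already in $M(\C)$.

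We claim that for each $E\in\cA$ there is an odd $m$ with $m\sum_{g\in G}[g^*E]\in M_0(K)$. We have $Pic(X_K)=Pic(X)$. So, modulo classes defined over $\C$, the class of $E$ in $K_0(\cA/\cZ)$ is the image of some $z'\in CH^2(X_K)$. Put $z=\sum_gg^*z'$, and spread it to a $G$-invariant cycle on $X\times U$.

The restrictions $z_u$ to closed points $u\in U$ are invariant and algebraically equivalent to each other. By hypothesis they all coincide in $CH^2(X)_\Q$. A cycle which is torsion on all closed fibers is torsion on the generic fiber \cite{BS}. So $z$ is torsion modulo $CH^2(X)$, and by (ii) its order is odd. This proves the claim.

Now put
$$h(E)=\op{pr}\Big(m\sum_{g\in G}[g^*E]\Big).$$
This does not depend on the odd number $m$, and it commutes with field extensions. Each $g$ multiplies the volume form by a constant, so it preserves $\lambda$. Therefore
$$h(E)-h(E_1)-h(E_2)=|G|\,\lambda(T)=\lambda(T).$$

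It remains to check constructibility. At the generic point of a family we have an equality $m\sum_g[g^*E]=\xi+[Q]$ in $M(K)$, with $\xi$ defined over $\C$ and $Q$ a quadratic form. It follows from finitely many defining relations. These spread to a dense open set of the base, because $\lambda$ and $h_0$ are constructible. At every point $s$ of this open set, $h(E_s)=h_\C(\xi)+[Q_s]$. Noetherian induction finishes the proof. $\blacksquare$

\section{A threefold for which a quotient is necessary}

\subsection{The threefold and a family of triangles}

Take a plane sextic whose only singularity is an ordinary cusp. Let $Y$ be the minimal resolution of the double plane branched along it. This is a K3 surface with an antisymplectic involution $\sigma$. The singular point $(z-u)(z+u)=v^3$ of the double plane is replaced by two smooth rational curves $D,D'$ meeting transversally at one point. The involution interchanges them.

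Let $J$ be a complex elliptic curve with transcendental $j$-invariant. We write it as $y^2=f(x)$ with $f$ a monic cubic, and denote by $\iota$ the map $a\mapsto-a$. Let $X$ be the crepant resolution of $(Y\times J)/(\sigma,\iota)$. It is a projective Calabi-Yau threefold of Borcea-Voisin type \cite{Bo}, \cite{Vo}.

The category $D^b(X)$ has orientation data by \cite{JU}, the parity of the super line bundle being given by a quadratic refinement of $\chi$. By \cite{BKR} it is equivalent to the $\Z/2$-equivariant derived category of $Y\times J$. As before, non-zero complex constants do not affect Witt classes, and we ignore them.

For $F\in D^b(J_K)$ let
$$\Psi F=(\cO_D\boxtimes F)\oplus(\cO_{D'}\boxtimes\iota^*F)$$
be the induced equivariant object. On $Y$ we have $\Ext^\bullet(\cO_D,\cO_D)=\C\oplus\C[-2]$ and $\Ext^\bullet(\cO_D,\cO_{D'})=\C[-1]$. Hence
\begin{equation}\label{ext}
\Ext^n(\Psi F,\Psi F')=\Ext^n(F,F')\oplus\Ext^{n-2}(F,F')\oplus\Ext^{n-1}(F,\iota^*F').
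\end{equation}
By Serre duality on $Y$, the product of elements $g',g$ of the third summand is a non-zero constant times $\iota^*g'\circ g$, placed in the second summand. The trace on the second summand is the Serre trace of $J$.

Let $a,b\in J(K)$ be two points which are independent and generic over $\C$. Put $L=\cO((a))$ and $L'=\cO((a)+(b))\simeq\cO((a+b)+(0))$. Consider the sequence
$$0\to L\to L'\stackrel{p}{\to}\cO_b\to0,$$
with extension class $\alpha$. Let $T_{a,b}$ be its image under $\Psi$.

\begin{lmm}\label{comp}
One has $\lambda(T_{a,b})=\langle\,y(a)\,y(b)\,y(a+b)\,\rangle$. The space $\Ext^1(\Psi\cO_b,\Psi L)$ is spanned by $\alpha$. The three terms of $T_{a,b}$ have zero minimal potential.
\end{lmm}

{\it Proof.} For $F=L,L',\cO_b$ we have $\Ext^\bullet(F,\iota^*F)=0$. So $\Ext^1(\Psi F,\Psi F)=\Ext^1(F,F)$ is a line. It is tangent to a smooth one-parameter family, so the potential vanishes. The statement about $\alpha$ follows from (\ref{ext}).

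Also by (\ref{ext}), the space $\Ext^1(\Psi L,\Psi\cO_b)=\Hom(L,\iota^*\cO_b)$ is a line. Its products with $\alpha$ lie in groups $\Ext^1(F,\iota^*F)=0$. So this line is $V(T_{a,b})$.

Let $\psi:L\to\iota^*L'$ be a non-zero morphism. As a rational map from $L$ to $\iota^*L$ it has a simple pole at $-b$ and a simple zero at $-b-2a$. In (\ref{toda}) take $\beta'=\psi$ and $\beta=\iota^*p\circ\psi$. Then $\beta''$ is the unique extension of $\beta$ to $L'$. The product $\beta''\beta'$ is the map $L\to\cO_b$ given by multiplication by the rational function $g=\iota^*\psi\circ\psi$, followed by $p$. By Serre duality on $J$, up to a constant,
$$q_T(\beta)=\op{Res}_b\,(g\,dx/y).$$

The divisor of $g$ shows that
$$g=g(0)\,\frac{x-x(b+2a)}{x-x(b)}.$$
At the fixed point $0$ of $\iota$ the map $\psi$ is a scalar, and $g(0)=\psi(0)^2$. So the residue equals $(x(b)-x(b+2a))/y(b)$ up to a square. The addition law gives
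$$x(u-v)-x(u+v)=\frac{4\,y(u)\,y(v)}{(x(u)-x(v))^2}.$$
It remains to put $u=a+b$ and $v=a$. $\blacksquare$

\subsection{An anisotropic conic}

Modulo rank and determinant, the class just computed is $h(a+b)-h(a)-h(b)$ with $h=\langle y\rangle$. In the Witt group no such formula exists.

\begin{lmm}\label{conic}
Let $\Omega\supset\C$ be algebraically closed, and let $(a,b)$ be the generic point of $(J\times J)_\Omega$. There are no $h_1,h_2,h_3\in\Witt(\Omega(J))$ such that
$$h_3(a+b)-h_1(a)-h_2(b)=\langle\,y(a)\,y(b)\,y(a+b)\,\rangle.$$
\end{lmm}

{\it Proof.} Suppose that they exist. By Tsen's theorem each $h_j$ has the form $\langle u_j\rangle$ or $\langle u_j,1\rangle$. By parity the summands $\langle1\rangle$ cancel. So the form
$$\langle\,u_1(a),\ u_2(b),\ u_3(a+b),\ y(a)y(b)y(a+b)\,\rangle$$
is hyperbolic. Put $v_j=u_jy$. Then $v_1(a)v_2(b)v_3(a+b)$ is a square. Hence each $v_j$ has an even divisor and defines a class in $H^1(J,\Z/2)$. These classes are additive for the group law, so all three are equal to one class $v$. A ternary subform of a hyperbolic form of rank four is isotropic. Therefore the form
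$$Q=\langle\,(yv)(a),\ (yv)(b),\ (yv)(a+b)\,\rangle$$
is isotropic over $\Omega(J\times J)$.

The class $v$ is represented by $1$ or by $x-e$, where $e$ is a root of $f$. After an affine change of $x$ and a rescaling of $y$ we have
$$y^2=x(x-c)(x+1),\qquad v\in\{1,\,x+1\}.$$
The number $c$ is transcendental. So $\Omega$ has a valuation, trivial on $\Q$, for which $c$ lies in the maximal ideal. Let $\kappa$ be its residue field. The curve reduces to the nodal cubic $y^2=x^2(x+1)$, on which $v$ is a square. Its smooth locus is the group ${\bf G}_m$, with a coordinate $s$ such that
$$x=\frac{4s}{(1-s)^2},\qquad y=\frac{4s(1+s)}{(1-s)^3}.$$

The generic point of the special fiber defines a valuation of $\Omega(J\times J)$ with residue field $\kappa(s,s')$. The coefficients of $Q$ are units for it, so the reduction of $Q$ is isotropic. But over $\kappa((s))((s'))$ this reduction is $\langle s,s',ss'\rangle$, which is anisotropic by Springer's theorem on complete fields \cite[Chapter VI]{Lam}. $\blacksquare$

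\subsection{Failure of multiplicativity}

{\it Proof of Theorem \ref{T3}.} Let $\kk=\bigcup_n\C(J^n)$, and let $p_1,p_2,\ldots\in J(\kk)$ be the projections. Suppose that $\Phi_h$ is a homomorphism for some Witt function $h$ on $D^b(X_\kk)$.

Consider the three families $\Psi\cO((a))$, $\Psi\cO_a$, $\Psi\cO((a)+(0))$, parametrized by $a\in J_\kk$. On a dense open subset, $h$ is given on them by quadratic bundles $h_1,h_2,h_3$. The subset and the bundles are defined over $\C(J^n)$ for some $n$. Put $a=p_{n+1}$ and $b=p_{n+2}$. Then $a$, $b$ and $a+b$ lie in this open subset.

We apply Section 4 to $E_1=\Psi L$ and $E_2=\Psi\cO_b$. Write $t=\LL^{1/2}$ and $\lambda=\lambda(T_{a,b})$. Let $\delta_0$ be the defect of the split triangle, and $\delta_1$ that of $T_{a,b}$. By Lemma \ref{comp}, $V_1$ is a line, and all $T_\alpha$ with $\alpha\ne0$ are isomorphic to $T_{a,b}$.

For such $\alpha$ the expansion of $W$ is a quadratic form of Witt class $\lambda$. By (\ref{ext}) we have $(E_\alpha,E_\alpha)_{\le1}=0$ and $(E_0,E_0)_{\le1}=-1$, so its rank is one. Thus $\phi_\alpha(W)=tI(\lambda)$. The integral identity then gives
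$$\phi_0(W)=t^2-(t^2-1)\,t\,I(\lambda).$$
Substituting both values into (\ref{defect}), we obtain
$$t^2\big(I(\delta_0)-1\big)=(t^2-1)\,t\,\big(I(\delta_0+\lambda)-I(\delta_1+\lambda)\big).$$

By Proposition \ref{indep} this equality holds in the group ring $\Z[t^{\pm1}][\Witt(\kk)]$. Setting $t=1$ there gives $\delta_0=0$. The equality then gives $\delta_1=0$. In other words,
$$h_3(a+b)-h_1(a)-h_2(b)=\langle\,y(a)\,y(b)\,y(a+b)\,\rangle\quad\text{in }\Witt(\kk).$$
Let $\Omega$ be an algebraic closure of the field generated over $\C$ by the $p_j$ with $j\ne n+1,n+2$. Then $\kk$ embeds into $\Omega(J\times J)$, and we have contradicted Lemma \ref{conic}.

Finally, a Witt orientation of $D^b(X)$ would induce one on $D^b(X_\kk)$. By Theorem \ref{T1} none exists. $\blacksquare$

\end{document}
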